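\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\ri}{{\rm i}}
\newcommand{\re}{{\rm e}}
\newcommand{\rd}{{\rm d}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}
\title{Asymptotically exact Landau-Zener formulae for an interacting Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study slow Landau-Zener sweeps of a two-mode condensate with supercritical
attraction. For the many-particle system we prove an explicit formula for the
transition probability, without assuming independent crossings and without
fit parameters. It covers all small sweep rates, including those exponentially
small in the particle number. For the mean-field system we determine, with a
proven error bound, all corrections of lower than first order in the rate.
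Their exponents are $4/5$, $5/6$ and $29/30$.
\end{abstract}

\maketitle

\section{Introduction}

A Bose-Einstein condensate in a slowly tilted double well need not follow
its ground state. If the attraction between the atoms is strong enough, a
finite fraction of them is left behind in the initial well
\cite{Wu00,Zoba00,Liu02}. The nonlinear Landau-Zener problem asks how this
fraction depends on the interaction, the sweep rate and the number of atoms.

The mean-field description is the Gross-Pitaevskii equation ($\hbar=1$)
\be
 \ri\frac{\rd}{\rd t}\begin{pmatrix}\psi_1\\ \psi_2\end{pmatrix}
 =\begin{pmatrix}\alpha t+g|\psi_1|^2&v\\ v&-\alpha t+g|\psi_2|^2\end{pmatrix}
 \begin{pmatrix}\psi_1\\ \psi_2\end{pmatrix}
 \label{gpe}
\ee
with $\alpha,v>0$ and $|\psi_1|^2+|\psi_2|^2=1$. One starts with
$|\psi_1(-\infty)|=1$ and asks for $P^{\rm mf}_{\rm LZ}=|\psi_1(+\infty)|^2$.
For $g=0$ the answer is $\re^{-\pi v^2/\alpha}$ \cite{LZ}. The underlying
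system of $N$ bosons has the Hamiltonian
\be
 \hat H=\alpha t\,(\hat n_1-\hat n_2)
 +v(\hat a_1^\dagger\hat a_2+\hat a_2^\dagger\hat a_1)
 +\frac{g}{2N}\sum_{j=1,2}\hat n_j(\hat n_j-1).
 \label{bh}
\ee
Here all particles start in the first well, and
$P^{\rm mp}_{\rm LZ}=\av{\hat n_1(+\infty)}/N$. We fix a supercritical
attraction $g<-2v$ and abbreviate
\be
 \gamma=\frac{|g|}{2v}>1,\qquad \delta=\frac{\alpha}{2v^2},\qquad
 c=\gamma^{-1/3},\qquad s=\sqrt{1-c^2},\qquad x_c=s^3 .
\ee

Witthaut, Graefe and Korsch \cite{Witt06} obtained a closed approximation to
$P^{\rm mp}_{\rm LZ}$ from an independent crossings approximation (ICA) and
a fit to the level splittings. For $\alpha\to0$ it tends to
$1-1.14\,\gamma^{-1/2}$, with a correction of order $\sqrt\alpha$. The phase
space argument of \cite{Liu02} gives the value $x_c$ instead \cite{Smit09}.
At fixed $N$ the probability must vanish as $\alpha\to0$, so the adiabatic
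and the macroscopic limit do not commute \cite{Witt06,Wu06}. Networks of
two-level crossings remain the usual tool for studying their competition
\cite{Burk20}.

The work closest to ours is that of Bapst and Semerjian \cite{Baps12} on the
annealing of $p$-spin ferromagnets. They obtained the residual energy on
exponentially long times by applying the two-level formula along the
metastable branch. For $N\to\infty$ they found a correction with exponent
$4/5$, governed by the tritronqu\'ee solution of the first Painlev\'e
equation. The role of this equation goes back to Haberman \cite{Habe79}.
Diminnie and Haberman \cite{Dimi00} analyzed the subsequent sequence of
nearly homoclinic orbits, which is the source of an exponent $5/6$. These
treatments rest on the crossing picture or on formal matching. Recently,
Rivera Orona, Puno\v sevac and Sinitsyn \cite{Rive26} studied the model
(\ref{bh}) near $\gamma=1$, leaving out tunneling. They also arrive at the
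Painlev\'e equation. Their numerical data are fitted by an exponent $0.73$,
or by $0.8$ with a logarithmic correction.

In this paper we prove two formulae. For the first, define a function $K(x)$
on $0\le x\le x_c$ through the parameter $b\in[1/\gamma,c]$:
\be
 x=a\Big(1-\frac1{\gamma b}\Big),\qquad
 K=2\Big[\artanh\omega-\frac{\omega}{\gamma b}-x\artanh\frac\omega a\Big],
 \qquad a=\sqrt{1-b^2},\quad \omega=\sqrt{1-\gamma b^3}.
 \label{K}
\ee
It decreases strictly from $K(0)$ to $K(x_c)=0$, and we put $K=0$ for
$x>x_c$. Let $x(\kappa)\in[0,x_c]$ be the inverse function, with
$x(\kappa)=0$ for $\kappa\ge K(0)$. It will be shown that
\be
 \boxed{\;P^{\rm mp}_{\rm LZ}=x\Big(\frac1N\ln\frac1\delta\Big)+o(1)\;}
 \label{mp}
\ee
as $N\to\infty$ and $\delta\to0$, {\it with no relation imposed between the
two limits}. The final variance of $\hat n_1/N$ tends to zero.

The second formula resolves the dependence on the rate in the mean-field
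theory. As $\delta\to0$,
\be
 \boxed{\;P^{\rm mf}_{\rm LZ}=x_c+\frac1\gamma\Big[\mu_*
 +C_1\Big(\frac{c^2}{s}\Big)^{1/3}\delta^{5/6}
 +C_2\Big(\frac{c}{s^2}\Big)^{1/3}\mu_*\,\delta^{1/6}\Big]
 +O\Big(\delta\ln\frac1\delta\Big)\;}
 \label{mf}
\ee
with
\be
 \mu_*=\xi_*\Big(\frac{4c^3}{s}\Big)^{1/5}\delta^{4/5},\qquad
 C_1=\frac{2B(\frac16,\frac12)\zeta(\frac16)}{3(8\pi)^{1/6}}\approx-1.95,\qquad
 C_2=\frac{4B(\frac56,\frac12)\zeta(\frac56)}{9(8\pi)^{5/6}}\approx-0.37 .
 \label{const}
\ee
Here $B$ is Euler's beta function, $\zeta$ is Riemann's zeta function, and
$\xi_*\approx2.38417$ is the first real pole of the tritronqu\'ee solution
\cite{Josh01}.

The value $x_c$ and the mechanisms recalled above belong to the cited works.
To our knowledge, the explicit formulae (\ref{mp}) and (\ref{mf}) for the
condensate, the term of order $\delta^{29/30}$, and the proofs are new.

\section{The many-particle problem and its phase space}

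We change the sign of the second mode and set $\lambda=\alpha t/v$,
$\hat z=(\hat n_1-\hat n_2)/N$ and
$\hat X+\ri\hat Y=2\hat a_1^\dagger\hat a_2/N$. Up to a global phase, the
Schr\"odinger equation becomes
\be
 \ri\eta\,\partial_\lambda\psi=\hat h\psi,\qquad
 \hat h=\lambda\hat z-\frac\gamma2\hat z^2-\hat X,\qquad \eta=\frac{2\delta}N .
\ee
In the number basis, $\hat z$ has the eigenvalues $z_n=2n/N-1$, and $\hat X$
couples $n$ to $n+1$ with strength $\beta_n=\sqrt{(n+1)(N-n)}/N$. The
eigenvalues $E_0<\dots<E_N$ of the tridiagonal matrix $\hat h$ are simple.
Equation (\ref{gpe}) is the Hamiltonian flow of
$h=\lambda z-\gamma z^2/2-X$ on the unit sphere in the time $\tau=2vt$. In
particular $\dot z=-Y$ and $\dot\lambda=\delta$.

Let $\rho=\sqrt{1-z^2}$. At given $z$, the energy ranges between
$U_\pm=\lambda z-\gamma z^2/2\pm\rho$. On the energy shell $h=E$ we have
$X=X_E(z)=\lambda z-\gamma z^2/2-E$. The local decay rate
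\be
 p(z)=\arcosh\max\{1,|X_E(z)|/\rho\}
\ee
vanishes in the classically allowed region $U_-\le E\le U_+$. The function
$U_+$ is concave. The function $U_-$ has two wells for
$|\lambda|<\lambda_c=\gamma s^3$ and one well otherwise. The minimum
connected with the initial state lies at $(X,z)=(b,a)$, where
$\lambda=a(\gamma-1/b)$ and $0<b<c$. We call its energy $E_*(\lambda)$, so
that $E_*'=a$. This minimum is global for $\lambda<0$ and metastable for
$0<\lambda<\lambda_c$. It disappears at $\lambda_c$.

Let $A(E,\lambda)$ be the fraction of the sphere on which $h\le E$. This
function is continuous. Where the shell is a single regular orbit of period
$T$, it is smooth and
\be
 4\pi\,\partial_EA=T,\qquad 4\pi\,\partial_\lambda A=-\oint z\,\rd\tau .
 \label{dA}
\ee
For $0<\lambda<\lambda_c$, the shell $E=E_*$ consists of the metastable point
and one orbit in the other well. With $u=a-z$ one finds
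$X_E=b+au/b-\gamma u^2/2$, and hence
\be
 \dot z^2=\rho^2-X_E^2=u^2\big[\gamma b-1-(\gamma u/2-a/b)^2\big].
 \label{factor}
\ee
The area of this orbit therefore grows at the rate
$(4\pi)^{-1}\oint u\,\rd\tau=1/\gamma$. It vanishes at $\lambda=0$, so
\be
 A(E_*(\lambda),\lambda)=\lambda/\gamma\qquad(0\le\lambda\le\lambda_c).
 \label{area}
\ee
This is the variable $x$ of (\ref{K}). The function $K$ is the barrier
integral at the same energy,
\be
 K(\lambda/\gamma)=\int_{\rm barrier}p\,\rd z ,
 \label{barrier}
\ee
of a kind familiar from spin tunneling \cite{Gara98}. Indeed, by
(\ref{factor}) the $\lambda$-derivative of the integral is
$-\int u\,(X_E^2-\rho^2)^{-1/2}\rd u=-(2/\gamma)\artanh(\omega/a)$. The
expression (\ref{K}) has the same derivative, because
$x\,\rd\artanh(\omega/a)=\rd[\artanh\omega-\omega/(\gamma b)]$. Both vanish at
$\lambda_c$.

We use the classical limit of a large spin \cite{Lieb73} in the following
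form. Take an operator built from $\hat X,\hat Y,\hat z$ by sums, products and
continuous functions of self-adjoint operators. Its expectation value differs
by $o(1)$ from the Husimi average of the corresponding classical function,
uniformly in the state and for bounded $\lambda$. (For polynomials the error
is $O(1/N)$, and the rest follows by uniform approximation.) We need two
consequences. First, a unit vector $\chi$ with $\|(\hat h-E)\chi\|\to0$
concentrates on the allowed region. Second, the normalized trace gives
\be
 k/N=A(E_k,\lambda)+o(1)\qquad\text{uniformly in }k .
 \label{weyl}
\ee
Both statements remain true if a smooth potential $W(\hat z)$ is added to
$\hat h$.

\section{Limiting cases}

Before turning to the proofs we note what the two formulae imply. By
(\ref{mp}), the many-particle probability tends to $x_c$ if and only if
$\ln(1/\delta)=o(N)$. It tends to zero if and only if
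\be
 \liminf\frac1N\ln\frac1\delta\ \ge\ K(0)
 =2\big[\arcosh\gamma-\sqrt{1-\gamma^{-2}}\,\big].
\ee
Every intermediate value is reached at a suitable exponentially small rate.

The limit $1-1.14\,\gamma^{-1/2}$ of \cite{Witt06} is close to $x_c$ for the
parameters $v=0.2$, $g=-1$ used there ($0.279$ against $0.309$). However, it
is negative near $\gamma=1$, and it misses the behavior
$1-x_c\sim\frac32\gamma^{-2/3}$ at strong interaction. For the same
parameters, (\ref{mf}) reads
\be
 P^{\rm mf}_{\rm LZ}\approx0.309+1.13\,\delta^{4/5}-0.72\,\delta^{5/6}
 -0.49\,\delta^{29/30}.
\ee

For every $\gamma>1$ the leading correction is a pure power $\delta^{4/5}$,
without a logarithm. The next term is negative and smaller only by a factor
of order $\delta^{1/30}$. A fit by a single power at small $\delta$ will
therefore return an exponent below $4/5$ which drifts very slowly. This
suggests an explanation of the fits in \cite{Rive26}, which concern the
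quartic approximation to $h$ near $\gamma=1$.

\section{The many-particle level splittings}

Instead of the individual splittings required by the ICA, we only need a
lower bound on them. It follows from two properties of the three-term
recursion. Wronskian arguments of this type are known for Schr\"odinger
operators \cite{Kirs85}. Throughout, $C$ denotes constants independent of $N$
and $\delta$.

First, if $\|(\hat h-E)\chi\|\le d$, then for all sites $m,n$
\be
 |\chi_n|\le\big(|\chi_m|+|\chi_{m+1}|+d\big)
 \exp\Big[\frac N2\Big|\int_{z_m}^{z_n}p\,\rd z\Big|+o(N)\Big],
 \label{transfer}
\ee
uniformly for bounded $E$ and $\lambda$. To see this, group the transfer
matrices into blocks of length $L$. Away from $z=\pm1$, a block converges for
$N\to\infty$ to the $L$th power of a matrix with determinant one and trace
$2X_E/\rho$. This power has norm at most $CL\re^{Lp}$. The $\sigma N$ sites
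next to either pole contribute at most
$\prod(C/\beta_n)=\exp O(N\sigma\ln\sigma^{-1})$. Letting $N\to\infty$,
$L\to\infty$ and $\sigma\to0$, in this order, bounds the products of transfer
matrices. Variation of constants adds the term $d$.

Second, let $f,f'$ be real orthonormal eigenvectors whose energies differ by
$d$. Summing the recursion up to the site $m$ gives
\be
 \beta_m|f_mf'_{m+1}-f_{m+1}f'_m|=d\,\Big|\sum_{n\le m}f_nf'_n\Big|\le d .
 \label{wronski}
\ee
Thus the map $\chi\mapsto(\chi_m,\chi_{m+1})$ on the span of $f,f'$ has two
singular values whose product is at most $d/\beta_m$.

These facts imply that, uniformly for $\lambda$ in compact subsets of
$(0,\infty)$,
\be
 \min_k\,(E_{k+1}-E_k)\ge\exp\Big[-\frac N2K(\lambda/\gamma)-o(N)\Big].
 \label{gap}
\ee
It suffices to consider a sequence along which $\lambda$ and $E=E_k$ converge
and the splitting $d$ tends to zero. Let $I$ be the smallest interval
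containing the limiting allowed region. Since $U_+$ is concave, the only
forbidden part of $I$ is the barrier of $U_-$. It is absent for $E<E_*$ and
for $\lambda\ge\lambda_c$, and on it $p$ decreases with $E$. Hence
$\int_Ip\,\rd z\le K$. Choose a site $m$ that divides this integral into
halves. By (\ref{wronski}), some unit combination $\chi$ of the two
eigenvectors has $|\chi_m|,|\chi_{m+1}|\le\sqrt{d/\beta_m}$, where
$\beta_m\ge N^{-1/2}$. This vector concentrates on $I$. So (\ref{transfer})
yields $1\le\sqrt d\,\re^{NK/4+o(N)}$, which is (\ref{gap}). The same proof
bounds the splittings by $\re^{-o(N)}$ from below whenever the allowed region
is an interval, also in the presence of a potential $W$.

We combine this with an adiabatic estimate proved in Appendix A. If a level
of $\hat h$ stays at a distance of at least $d$ from all others on an interval
of $\lambda$, then
\be
 \text{its population changes by }O(N^6\eta/d^2).
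 \label{adiab}
\ee

\section{The many-particle Landau-Zener formula}

We now prove (\ref{mp}). Since $x(\kappa)$ is continuous, it is enough to
consider sequences $N\to\infty$, $\delta\to0$ with
$N^{-1}\ln(1/\delta)\to\kappa\in[0,\infty]$, and we may pass to
subsequences. Put $\lambda_\kappa=\gamma\,x(\kappa)$. We show that the
condensate stays in its well up to $\lambda_\kappa$, and that it keeps its
scaled level index $k/N$ afterwards.

\subsection{Transport of the level distribution}

A smooth function $F(\hat h,\lambda)$ commutes with $\hat h$, so its
expectation value changes only through the explicit dependence on $\lambda$.
Since $\|[\hat z,\hat h]\|\le2/N$, Duhamel's formula gives
$\partial_\lambda\re^{\ri y\hat h}=\ri y\hat z\re^{\ri y\hat h}+O(y^2/N)$.
By Fourier transformation,
\be
 \frac{\rd}{\rd\lambda}\av{F(\hat h,\lambda)}
 =\av{\partial_\lambda F+\hat z\,\partial_EF}+O(1/N),
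 \label{transport}
\ee
whatever the value of $\delta$. By the Arzel\`a-Ascoli theorem we may
therefore assume that the distribution of $A(\hat h,\lambda)$ converges for
every $\lambda$, and the limit ${\cal P}_\lambda$ is weakly continuous in
$\lambda$. By (\ref{weyl}), it is also the limiting distribution of $k/N$.

The ends of the sweep are controlled uniformly in $N$ and $\delta$. We have
$\hat h/\lambda-\hat z=O(1/|\lambda|)$ and
$\partial_\lambda(\hat h/\lambda)=O(\lambda^{-2})$ in norm. For large
$|\lambda|$, each moment of $\hat h/\lambda$ is thus within $O(1/|\lambda|)$
of the corresponding initial or final moment of $\hat z$. Moreover
$A(\lambda y,\lambda)\to(1\pm y)/2$ for $\lambda\to\pm\infty$ and $|y|\le1$.
Hence ${\cal P}_{-\infty}$ is the point mass at $0$, and
${\cal P}_{+\infty}$ is the limiting final distribution of $\hat n_1/N$.

Next take $F=f(A)$ with $f$ smooth. Suppose that, on a compact interval of
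$\lambda$, every shell with $A\in{\rm supp}f'$ is a single regular orbit. Then
\be
 \av{f(A(\hat h,\lambda))}\ \text{changes by }o(1)\text{ on this interval.}
 \label{action}
\ee
Indeed, by (\ref{dA}) the function $\partial_\lambda F+z\,\partial_EF$ has
zero mean on each of these orbits, and it vanishes elsewhere. It is therefore
a Poisson bracket $\{S,h\}$ with a smooth function $S$. If $S$ is a
polynomial in $X,Y,z,\lambda$, the Heisenberg equation reads
\be
 \av{\{S,h\}}=\delta\,\frac{\rd}{\rd\lambda}\av{S}
 -\delta\av{\partial_\lambda S}+O(1/N),
\ee
and the $\lambda$-integral of the right-hand side tends to zero.
Approximation of $S$ in $C^1$ extends this to smooth $S$, and
(\ref{transport}) gives (\ref{action}).

We call the state {\it trapped} at $\lambda$ if its Husimi distribution
converges to the point $(X,z)=(b,a)$. On $\lambda\le\lambda_1<0$, all shells
of sufficiently small positive area are single regular orbits. By
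(\ref{action}), ${\cal P}_\lambda$ remains the point mass at $0$. So the state
is trapped for all $\lambda<0$.

\subsection{Survival of the metastable state}

Let $0\le\lambda_0<\lambda_\kappa$, so that $K(\lambda_0/\gamma)>\kappa$. We
construct a neighborhood $J$ of $\lambda_0$ such that trapping at one point
of $J$ implies trapping on all of $J$. It then follows that the state is
trapped for all $\lambda<\lambda_\kappa$. In this subsection $a=a(\lambda_0)$.

We use the standard device of filling the other well \cite{Helf84}. At
$\lambda=\lambda_0$ and $E=E_*$, choose a continuous function $\tilde p\ge0$
with compact support inside the barrier, such that $\tilde p<p$ on the support
and
\be
 \int\tilde p\,\rd z=\kappa+2\Delta,\qquad\Delta>0 .
\ee
This is possible by (\ref{barrier}). If $\kappa>0$ we also require
$\Delta<\kappa$. Choose a smooth $W\ge0$, supported to the left of
${\rm supp}\,\tilde p$, such that $a$ is the only global minimum of $U_-+W$.
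Put $\hat h^\sharp=\hat h+W(\hat z)$. Take $\sigma>0$ so small that
$[a-\sigma,a+\sigma]$ lies between ${\rm supp}\,\tilde p$ and $1$, that $U_-$
is strictly convex there, and that the first of the inequalities
\be
 \int_{a-\sigma}^{a+\sigma}p\,\rd z<\frac\Delta{10},\qquad\quad
 U_-+W-E>\rho\,(\cosh\tilde p-1)\quad\text{for }|z-a|\ge\frac\sigma2
 \label{choice}
\ee
holds. The second holds by construction. Both persist for $E$ in a small
window around $E_*(\lambda_0)$ and for $\lambda$ in a small interval $J$. We
shrink $J$ so that $E_*(\lambda)$ stays well inside this window. Levels of
$\hat h^\sharp$ in the window will be called low.

Let $\varphi$ be a normalized low eigenvector with energy $E^\sharp$, and let
$\bar\varphi_n=\exp(-\frac N2\int_{z_n}^1\tilde p\,\rd z)$. On the sites
$z_n\le a-\sigma$, (\ref{choice}) shows for large $N$ that
$(\hat h^\sharp-E^\sharp)\bar\varphi\ge0$. It also shows that
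$\hat h^\sharp-E^\sharp$, whose off-diagonal elements are nonpositive, is
diagonally dominant there. Since $\bar\varphi=1$ at the boundary, the maximum
principle gives $|\varphi_n|\le\bar\varphi_n$. Therefore
\be
 \|(\hat h-E^\sharp)\varphi\|=\|W\varphi\|
 \le w:=C\sqrt N\,\re^{-N(\kappa/2+\Delta)} .
 \label{leak}
\ee
By (\ref{weyl}), the state is trapped if and only if the lowest $\nu N$
levels of $\hat h^\sharp$ carry the weight $1-o(1)$ for every small $\nu>0$.

Suppose first that $\kappa=0$. We repeat the proof of (\ref{action}) for
$\hat h^\sharp$, with a function $F$ that equals one near the bottom of the
well and is supported in the window or below it. The classical Hamiltonians
$h$ and $h+W$ agree on the orbits involved. The only new term in
(\ref{transport}) is $-\ri\eta^{-1}\av{[W,F]}=O(Nw/\eta)$. It tends to zero
because $\eta=\re^{-o(N)}$. The support of $F$ may be taken arbitrarily close
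to the bottom of the well, so trapping propagates through $J$.

For $\kappa>0$ this estimate is too crude. We show instead that the population
$|\av{\varphi|\psi}|^2$ of every level that is low throughout $J$ changes by an
exponentially small amount. This again propagates trapping. Introduce the
scales
\be
 \ell=\re^{-N(\kappa-\Delta)/2},\qquad d=\ell\,\re^{-N\Delta/4},\qquad
 \Lambda=\re^{N\Delta/20}.
\ee
Let $m$ be the last site with $z_m\le a-\sigma$, and let $\hat h^\flat$ be the
restriction of $\hat h$ to $n\le m$. Call $\lambda$ resonant if $E^\sharp$ is
within $\ell$ of an eigenvalue of $\hat h^\flat$.

By the Hellmann-Feynman theorem, the levels of $\hat h^\flat$ have slopes of
at most $a-\sigma$, while $E^\sharp$ has a slope of at least
$a-\sigma/2-o(1)$. So the resonant set is a union of at most $N+1$ intervals
of length $O(\ell)$. The population changes at a rate of at most
$2w/\eta+2\|\partial_\lambda\varphi\|$. Here
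$\|\partial_\lambda\varphi\|\le\re^{o(N)}$, by the single-well version of
(\ref{gap}). The total change on the resonant set is thus at most
$(\re^{-N\Delta/2}+\ell)\,\re^{o(N)}$.

At a nonresonant $\lambda$, the operator $\hat h$ has at most one eigenvalue
within $d$ of $E^\sharp$. Suppose there were two, and consider the map
$\chi\mapsto(\chi_m,\chi_{m+1})$ on the span of their eigenvectors. If its
norm is at most $\Lambda^{-2}$, choose a unit vector $\chi$ with
$\chi_{m+1}=0$. Otherwise (\ref{wronski}) provides a unit vector for which
both components are $O(d\Lambda^2)=o(\Lambda^{-2})$. In either case,
(\ref{transfer}) and (\ref{choice}) show that
$|\chi_n|\le\Lambda^{-1}\re^{o(N)}$ on $[a-\sigma,a+\sigma]$. The forbidden
region $z>a+\sigma$ carries a vanishing weight as well. The restriction
$\chi^\flat$ of $\chi$ to $n\le m$ therefore has norm $1-o(1)$, while
\be
 \|(\hat h^\flat-E^\sharp)\chi^\flat\|\le d+\beta_m|\chi_{m+1}|
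 =O(d\Lambda^2)=o(\ell).
\ee
This contradicts the assumption that $\lambda$ is nonresonant.

By (\ref{leak}), one eigenvalue of $\hat h$ does lie within $w\ll d$ of
$E^\sharp$. It is separated from all others by at least $d/2$, and its
eigenvector equals $\varphi$ up to $O(w/d)$, which is exponentially small. By
continuity its index is constant on each of the $O(N)$ nonresonant intervals.
Now (\ref{adiab}) bounds the change of its population by
$\re^{-N\Delta/2+o(N)}$. This completes the proof of trapping.

\subsection{Evolution after the escape}

Trapping and (\ref{area}) show that ${\cal P}_\lambda$ is the point mass at
$\max(0,\lambda/\gamma)$ for $\lambda<\lambda_\kappa$. By continuity,
${\cal P}_{\lambda_\kappa}$ is the point mass at $x(\kappa)$. It remains to
see that ${\cal P}_\lambda$ is constant for $\lambda>\lambda_\kappa$.

If $\kappa>0$, then $K(\lambda/\gamma)<\kappa$ in this range. By (\ref{gap})
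and (\ref{adiab}), all level populations are constant on compact subintervals,
up to exponentially small errors.

If $\kappa=0$, then $\lambda_\kappa=\lambda_c$. Beyond this point every shell
with $0<A<1$ is a single regular orbit. So (\ref{action}) holds for all $f$
that are constant near $0$ and near $1$, and these functions determine
${\cal P}_\lambda$.

In both cases ${\cal P}_{+\infty}$ is the point mass at $x(\kappa)$. This
proves (\ref{mp}) and the statement about the variance. Because
${\cal P}_\lambda$ is continuous, the crossings near $\lambda_\kappa$, where
the escape takes place, never had to be resolved.

\section{The mean-field Landau-Zener formula}

To prove (\ref{mf}) we follow the area $A$ along the trajectory, since
$A\to|\psi_1|^2$ for $\lambda\to\infty$. As in \cite{Dimi00}, we add up its
changes over successive loops. The symbol $\asymp$ means that a ratio is
bounded above and below by positive constants.

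Put $u=s-z$, $\mu=\lambda-\lambda_c$ and $e=h-E_*(\lambda_c)-s\mu$, and shift
the time so that $\mu=\delta\tau$. Using (\ref{factor}) at $\lambda_c$, one
obtains the exact equations
\be
 \dot e=-\delta u,\qquad \ddot u=\tfrac12\partial_uQ,\qquad
 \dot u^2=Q=qu^3-\frac{\gamma^2u^4}4
 +2\Big(c+\frac{su}c-\frac{\gamma u^2}2\Big)D-D^2,
 \label{Q}
\ee
where $D=\mu u+e$ and $q=s/c^4$. For frozen $e$ and $\mu$ let
$T=\oint\rd\tau$ and $M=\oint u\,\rd\tau$. Then (\ref{dA}) becomes
$4\pi\,\rd A=T\,\rd e+M\,\rd\mu$. The homoclinic orbit $e=\mu=0$ has $A=x_c$
and $M=M_0=4\pi/\gamma$. In Appendix B we show that the trajectory reaches the
maximum of $u$ on its first large excursion at
\be
 \mu=\mu_*+O(\delta),\qquad e=-\tfrac12\delta M_0+O(\delta^{6/5}).
 \label{first}
\ee

We need the frozen orbits in the region ${\cal R}$ given by $-\bar e<e<0$ and
$0\le\mu\le|e|^{3/4}$, where $\bar e$ is a small constant. The period $T$ is
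the real period of the Weierstrass function whose invariants $g_2,g_3$ are
those of the quartic $Q$ \cite{Whit27}. These are polynomials in $e$ and
$\mu$, with
\be
 g_2=-\tfrac12qc\,\mu+O(|e|+\mu^2),\qquad
 g_3=-\tfrac18q^2c\,e+O(e^2+\mu^2).
\ee
By homogeneity $T=g_3^{-1/6}\Phi(g_2g_3^{-2/3})$, where $\Phi$ is analytic
near zero. Hence in ${\cal R}$
\be
 T=t_0|e|^{-1/6}+t_1\mu|e|^{-5/6}+R,
 \label{T}
\ee
with $R=O(1)$, $\partial_eR=O(1/|e|)$, $\partial_\mu^2R=O(|e|^{-3/2})$ and
$\partial_\mu R(e,0)=O(|e|^{-1/2})$. The coefficients are those of the cubic
$qu^3+2cD$, which has the same leading invariants. The substitution
$y^3+\theta y\to y$ shows that, for small $\theta$, the integral of
$(y^3+\theta y-1)^{-1/2}$ from the real zero to infinity equals
$\frac13B(\frac16,\frac12)+\frac\theta9B(\frac56,\frac12)+O(\theta^2)$. This
gives
\be
 t_0=\tfrac23B(\tfrac16,\tfrac12)\,q^{-1/3}(2c)^{-1/6},\qquad
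 t_1=\tfrac29B(\tfrac56,\tfrac12)\,q^{-2/3}(2c)^{1/6}.
 \label{t}
\ee
From $\partial_eM=\partial_\mu T$ we get
$M(e,0)=M_0-6t_1|e|^{1/6}+O(|e|^{1/2})$. Integrating
$\partial_e\partial_\mu M=\partial_\mu^2T$ from $-\bar e$ gives
$\partial_\mu M=O(|e|^{-1/2})$. We now integrate $\rd A$, first in $e$ and
then in $\mu$, and find in ${\cal R}$
\be
 4\pi(A-x_c)=M_0\mu-\tfrac65t_0|e|^{5/6}-6t_1\mu|e|^{1/6}+O(|e|).
\ee
In terms of the function
\be
 \Theta(y)=t_0(\delta M_0y)^{-1/6}+t_1\mu_*(\delta M_0y)^{-5/6},
\ee
the area at the point (\ref{first}) is therefore
\be
 A_1=x_c+\frac{\mu_*}\gamma-\frac\delta\gamma\int_0^{1/2}\Theta\,\rd y+O(\delta).
 \label{A1}
\ee

Now consider the subsequent motion. In ${\cal R}$, the condition $Q\ge0$
forces $u\ge|e|^{1/3}/C$. Thus $e$ decreases, and $\ddot u\asymp u^2$ as long
as $u$ is below a small constant $\bar u$. Above $\bar u$ the trajectory stays
close to the homoclinic orbit. So the motion consists of loops from one
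maximum of $u$ to the next. Let $u_n,e_n,\mu_n$ be the values at the minimum
of the $n$th loop, where $u_n\asymp|e_n|^{1/3}$. Below $\bar u$ we have
$\dot u^2\asymp u^2(u-u_n)$. The loop therefore lasts a time
$\asymp|e_n|^{-1/6}$ and lowers $e$ by an amount $\asymp\delta$. By induction,
\be
 |e_n|\asymp n\delta,\qquad \mu_n=\mu_*+O(|e_n|^{5/6}).
 \label{apriori}
\ee
These bounds keep the trajectory in ${\cal R}$ until $e$ reaches $-\bar e$.

We compare each half of the loop with the frozen orbit at $(e_n,\mu_n)$, whose
integrals are $T_n$ and $M_n$. Along the true motion $\rd D/\rd u=\mu$ holds
exactly, and $\mu-\mu_n=O(\delta T_n)$. At a given $u$, the two values of $Q$
thus differ by $O(\delta T_n(u-u_n))$. Below $\bar u$ this is a relative error
$O(\delta T_n/u^2)$. It changes $\int\rd\tau$ by
$O(\delta T_nu_n^{-5/2})=O(1/n)$, and $\int u\,\rd\tau$ by
$O(\delta T_nu_n^{-3/2})=O(|e_n|^{1/3}/n)$. Above $\bar u$, regular
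perturbation theory gives the smaller error $O(\delta T_n)$. Hence the two
maxima that bound the loop lie at
\be
 \mu=\mu_n\mp\tfrac12\delta T_n+O(\delta/n),\qquad
 e=e_n\pm\tfrac12\delta M_n+O(\delta|e_n|^{1/3}/n).
 \label{loop}
\ee
Since $M_n=M_0+O(|e_n|^{1/6})$, it also follows that
$e_n=-n\delta M_0[1+O(|e_n|^{1/6})]$.

The error terms in (\ref{loop}) affect $A$ by $O(\delta/n)$. Integrating
$\rd A$ along the segment $(e_n-\theta\delta M_n,\ \mu_n+\theta\delta T_n)$
gives the change of the area between the two maxima,
\be
 A_{n+1}-A_n=\frac\delta{4\pi}\int_{-1/2}^{1/2}(T_nM-M_nT)\,\rd\theta
 +O(\delta/n).
\ee
On this segment $T_n(M-M_n)=O(1/n)$. The variation of $R$ and the effect of
the variation of $\mu$ on $T$ are $O(1/n)$ as well. What remains is
$\delta M_n/4\pi$ times the difference between the midpoint value and the mean
of the two explicit terms in (\ref{T}), taken at $\mu=\mu_n$. This difference
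is $O(|e_n|^{-1/6}n^{-2})$. Replacing $e_n,M_n,\mu_n$ by
$-n\delta M_0,M_0,\mu_*$ therefore costs only $O(\delta/n^2)$, and
\be
 A_{n+1}-A_n=\frac\delta\gamma
 \Big[\Theta(n)-\int_{n-1/2}^{n+1/2}\Theta\,\rd y\Big]+O(\delta/n).
 \label{step}
\ee

We add (\ref{A1}) and the $\asymp1/\delta$ increments (\ref{step}), using
\be
 \sum_{n=1}^Ln^{-r}-\int_0^{L+1/2}y^{-r}\rd y=\zeta(r)+O(L^{-1-r})
 \qquad(0<r<1).
\ee
When the trajectory leaves ${\cal R}$, its area is thus
\be
 A=x_c+\frac{\mu_*}\gamma+\frac\delta\gamma
 \Big[\frac{t_0\,\zeta(\frac16)}{(\delta M_0)^{1/6}}
 +\frac{t_1\mu_*\,\zeta(\frac56)}{(\delta M_0)^{5/6}}\Big]
 +O\Big(\delta\ln\frac1\delta\Big).
 \label{sum}
\ee

By then $\mu$ exceeds a positive constant, and all orbits with $A$ near $x_c$
are regular. This holds uniformly up to $\lambda=\infty$, because $h/\lambda$
is smooth in $1/\lambda$. The usual averaging argument \cite{Arno06} now
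applies. The derivative $\dot A=O(\delta/\lambda^2)$ has zero mean on the
frozen orbits. Adding a correction $O(\delta/\lambda^3)$ to $A$ reduces it to
$O(\delta^2/\lambda^4)$. So the remaining change of $A$ is $O(\delta)$.
Inserting (\ref{t}), $q=s/c^4$ and $M_0=4\pi c^3$ into (\ref{sum}) yields
(\ref{mf}).

\section{Conclusion and Outlook}

For slow sweeps at supercritical attraction, the fitted formula of
\cite{Witt06} can be replaced by two proven ones. Equation (\ref{mp})
describes the whole crossover from the classical value $x_c$ to true quantum
adiabaticity. Equation (\ref{mf}) gives every power of the rate below the
first in the mean-field probability.

Both results are asymptotic at fixed $\gamma>1$. We have not estimated the
speed of convergence in (\ref{mp}). The exponents in (\ref{mf}) lie so close
together that the remainder need not be negligible at moderate $\delta$. It
would be of interest to compute the term of order $\delta$, and to find the
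corrections to (\ref{mp}) for $N\delta$ of order one, where the delay $\mu_*$
should compete with tunneling.

\section*{Appendix A: The adiabatic estimate}

The standard adiabatic bound scales with the inverse cube of the gap
\cite{Jans07}, which would not locate $\lambda_\kappa$. Bounds with the inverse
square, up to logarithms, are known \cite{Elga12}. Since we can afford powers
of $N$, the usual integration by parts and a counting argument suffice.

Let $\Pi_k$ be the spectral projectors of $\hat h$, and put
\be
 G=\sum_{l\ne k}\frac{\Pi_k\hat z\Pi_l-\Pi_l\hat z\Pi_k}{(E_k-E_l)^2}.
\ee
First-order perturbation theory gives $\partial_\lambda\Pi_k=[\hat h,G]$, and
hence
\be
 \frac{\rd}{\rd\lambda}\av{\Pi_k}
 =-\ri\eta\Big(\frac{\rd}{\rd\lambda}\av{G}-\av{\partial_\lambda G}\Big).
\ee
The population thus changes by at most
$\eta\,(2\sup\|G\|+\int\|\partial_\lambda G\|\,\rd\lambda)$.

Consider one matrix element of $\Pi_k\hat z\Pi_l/(E_k-E_l)^2$ in the number
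basis. It is a real analytic function of $\lambda$, bounded by $d^{-2}$ on the
interval. The projector $\Pi_k$ is the adjugate of $E-\hat h$ divided by
$\partial_E\det(E-\hat h)$, taken at $E=E_k$. So the condition that the
element takes a given value is a polynomial equation of degree at most $2N+2$
in $(\lambda,E_k,E_l)$. These variables also obey two characteristic equations
of degree $N+1$. Because the spectrum is simple, each such $\lambda$ gives an
isolated solution of the three equations in $\mathbb C^3$, unless the element
is constant. By B\'ezout's inequality there are at most $2(N+1)^3$ isolated
solutions. The total variation of the element is therefore at most
$4(N+1)^3d^{-2}$. Summing over $l$ and over all matrix elements proves
(\ref{adiab}).

\section*{Appendix B: Passage through the end of the metastable branch}

Here we prove (\ref{first}). The scaling
\be
 \tau=l\xi,\qquad u=c\,\delta l^3y,\qquad l=\Big(\frac{4c^3}{s\delta}\Big)^{1/5}
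\ee
turns (\ref{Q}) into the first Painlev\'e equation $y''=6y^2+\xi$, up to terms
$O(\delta^{2/5})$ on bounded sets. We use the following known facts
\cite{Josh01}. The tritronqu\'ee solution has, for $\xi\to-\infty$, a
termwise differentiable expansion in powers of $-\xi$ that begins with
$-(-\xi/6)^{1/2}$. It is real and regular up to its first real pole
$\xi_*>0$, where $y\sim(\xi_*-\xi)^{-2}$. Note that $\mu_*=\delta l\xi_*$.

We first show that the trajectory follows this solution. Let $\bar{\bf w}$ be
an approximate solution near a nondegenerate minimum of a Hamiltonian, in
canonical coordinates, and let ${\bf w}$ be the true solution. Define $d^2$ as
the Hamiltonian at ${\bf w}$ minus its first-order Taylor polynomial about
$\bar{\bf w}$. Then $d\asymp|{\bf w}-\bar{\bf w}|$. Up to the residual of
$\bar{\bf w}$, the function $d^2$ is itself the Hamiltonian for the difference
${\bf w}-\bar{\bf w}$. So $d$ changes only through the residual and through
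its explicit time dependence.

Up to a fixed distance from $\lambda_c$, apply this to
$h/\sqrt{1+\lambda^2}$, which is smooth in $1/\lambda$ at $-\infty$. Let
$\bar{\bf w}$ be the formal power series in $\delta$ about the minimum,
truncated after the order $n$. Then
$\dot d\le C_n\delta(1+\lambda^2)^{-1}(d+\delta^n)$. The initial condition
gives $d(-\infty)=0$, so $d=O(\delta^n)$.

Closer to $\lambda_c$, write $X+\ri Y=\rho\,\re^{\ri\phi}$ and put
$r=(-\mu)^{1/4}$, $\vartheta=\delta/r^5$ and ${\bf w}=(u/r^2,\phi/r^3)$. The
equations of motion become
\be
 \dot{\bf w}=r\big[{\bf V}({\bf w},r^2)
 +\vartheta\,{\rm diag}(\tfrac12,\tfrac34)\,{\bf w}\big],\qquad
 \dot\vartheta=\tfrac54r\vartheta^2,\qquad \dot r=-\tfrac14r^2\vartheta .
\ee
The field ${\bf V}$ is smooth down to $r=0$. Its Hamiltonian
$w_1-sw_1^3/(2c^5)+cw_2^2/2+O(r^2)$ has a nondegenerate minimum. The same
truncated series therefore takes the form
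$\sum_{j\le n}\vartheta^j{\bf w}_j(r^2)$ with smooth coefficients, and its
residual is $O(r\vartheta^{n+1})$. With $d$ defined by the rescaled
Hamiltonian, we obtain
\be
 \frac{\rd d}{\rd\vartheta}\le C\,\frac d\vartheta+C_n\vartheta^{n-1}.
 \label{gron}
\ee
For sufficiently small $\vartheta$, the constant $C$ does not depend on $n$.
For $n>C$ it follows that $d=O(\vartheta^n)$ up to $\vartheta=\delta^\sigma$,
where $\sigma>0$ is small.

From there on we take the tritronqu\'ee solution as $\bar{\bf w}$. It solves
the system with ${\bf V}({\bf w},0)$ and has the expansion
$\sum_j\vartheta^j{\bf w}_j(0)$. Initially $d=O(\delta^{n\sigma}+r^2)$, and the
last term in (\ref{gron}) is replaced by $Cr^2/\vartheta^2$, where now
$r^2\le\delta^{2(1-\sigma)/5}$. At a small fixed value of $\vartheta$ this
gives
\be
 d=O\big(\delta^{-(C+2)\sigma}
 [\delta^{n\sigma}+\delta^{2(1-\sigma)/5}]\big)=O(\delta^{1/3}),
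\ee
if we choose first $\sigma$ small and then $n$ large. A fixed $\vartheta$
corresponds to a fixed $\xi$. Regular perturbation theory carries the error
$O(\delta^{1/3})$ up to a point before the pole at which $y$ has a large fixed
value $y_0$.

Between $y=y_0$ and $u=\bar u$ we use $y$ as the independent variable. With
$\tilde D=D/(c\,\delta^2l^4)$, equation (\ref{Q}) gives
\be
 \frac{\rd\tilde D}{\rd y}=\xi,\qquad
 \frac{\rd\xi}{\rd y}=\frac{1+O(\delta^{2/5}y)}{\sqrt{4y^3+2\tilde D}} .
\ee
For large $y_0$, these equations keep $\xi$ bounded and $\tilde D=O(y)$. The
tritronqu\'ee solution obeys them without the error term. Let
${\cal E}(y)$ be the largest difference between the two functions $\xi$ on
$[y_0,y]$. Then
\be
 {\cal E}(y)\le C\delta^{1/3}+C\int_{y_0}^y
 \big(y_1^{-7/2}{\cal E}(y_1)+\delta^{2/5}y_1^{-1/2}\big)\rd y_1 ,
\ee
and Gronwall's lemma gives ${\cal E}=O(\delta^{1/3}+\delta^{2/5}y^{1/2})$. At
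$u=\bar u$ we have $y\asymp\delta^{-2/5}$, so $\xi=\xi_*+O(\delta^{1/5})$. The
maximum of $u$ is reached after a further time $O(1)$. This proves the first
part of (\ref{first}).

Finally, $e=O(\delta^{6/5})$ at $y=y_0$, and afterwards
$\rd e=-\delta\,u\,Q^{-1/2}\rd u$. Below $\bar u$, the function $Q$ equals its
value on the homoclinic orbit up to a relative error $O(\delta^{4/5}/u^2)$.
This error changes $\int u\,Q^{-1/2}\rd u$ by $O(\delta^{1/5})$, and so does
the omitted range $u=O(\delta^{2/5})$. Above $\bar u$ the two orbits differ by
$O(\delta^{4/5})$. The integral up to the maximum is therefore
$M_0/2+O(\delta^{1/5})$, which proves the second part of (\ref{first}).

\end{document}
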